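\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{Escaping orbits and singular hyperbolicity\\ for three-dimensional vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crovisier and Yang that settles
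Palis' conjecture for three-dimensional flows in the $C^1$-topology:
the singular hyperbolic vector fields, together with those having a
homoclinic tangency, are dense.

The new ingredient is a volume estimate for the orbits that escape, in the
past, along the strong stable manifold of a singularity. It reduces the
contraction of the extremal bundle to the known non-singular case.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The Palis conjecture for three-dimensional flows}

Throughout, $M$ is a compact three-dimensional manifold without boundary,
$\cX^1(M)$ is the space of its $C^1$ vector fields, and $(\varphi_t)$ is the
flow of $X\in\cX^1(M)$.

Two mechanisms are known to prevent hyperbolicity in this dimension. The
first, studied by Newhouse~\cite{Ne}, is a \emph{homoclinic tangency}: a
non-transverse intersection between the stable and unstable manifolds of a
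hyperbolic regular periodic orbit. The second is the accumulation of recurrent
regular orbits on a singularity, as in the geometric Lorenz
attractors~\cite{ABS,GW}.

Morales, Pacifico and Pujals~\cite{MPP} identified the structure carried by
these attractors. A compact invariant set $\Lambda$ is \emph{singular
hyperbolic} if, for $X$ or for $-X$, the tangent flow $D\varphi$ has a
dominated splitting $T_\Lambda M=E^s\oplus E^{cu}$, uniformly contracts $E^s$
and uniformly expands the area in $E^{cu}$. A vector field is \emph{singular
hyperbolic} if its chain-recurrent set is the union of finitely many compact
invariant sets, each of them hyperbolic or singular hyperbolic.

Palis~\cite{Pa} conjectured that these two mechanisms account for all the
typical non-hyperbolic dynamics. The $C^1$ version was announced
in~\cite{CY1} and proved in~\cite{CY2}. Our purpose is to give a much shorter
proof.

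\begin{maintheorem}[Crovisier--Yang]
Every $X\in\cX^1(M)$ is a $C^1$-limit of singular hyperbolic vector fields or
a $C^1$-limit of vector fields with a homoclinic tangency.
\end{maintheorem}

The corresponding dichotomy for surface diffeomorphisms is due to Pujals and
Sambarino~\cite{PS}, who built on Ma\~n\'e's work in dimension one~\cite{M}.
Arroyo and Rodriguez Hertz~\cite{ARH} extended it to non-singular flows, and
Gan and Yang~\cite{GY} obtained the generic properties of the classes that
contain singularities. Like~\cite{CY2}, we start from these results; the
statements we use are Theorems~\ref{t.ARH} and~\ref{t.generic}. No result
of~\cite{CY2} is assumed.

\subsection{From the linear Poincar\'e flow to the tangent flow}

At a regular point $x$, let $\cN_x=X(x)^\perp$. The \emph{linear Poincar\'e
flow} $\psi_t\colon\cN_x\to\cN_{\varphi_t(x)}$ is $D\varphi_t$ followed by the
orthogonal projection. Its \emph{rescaling}, introduced by Liao~\cite{Li}, is
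$$\psi^*_t=\frac{|X(x)|}{|X(\varphi_t(x))|}\,\psi_t .$$
A non-trivial invariant splitting $E\oplus F$ for a linear flow $(\Psi_t)$ is
\emph{dominated} if the ratio $|\Psi_tv|/|\Psi_tw|$ tends to $0$ exponentially
as $t\to+\infty$, uniformly over the unit vectors $v\in E$, $w\in F$ with the
same base point.

\begin{Definition}
A compact invariant set $\Lambda$ is \emph{singularly dominated} if:
\begin{itemize}
\item[--] $\psi$ has a dominated splitting $\cN=\cE\oplus\cF$ over
$\Lambda\setminus\Sing(X)$,
\item[--] each singularity $\sigma\in\Lambda$ has real eigenvalues
$\lambda_1<\lambda_2<0<\lambda_3$, and its strong stable manifold, associated
to $\lambda_1$, satisfies $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$.
\end{itemize}
\end{Definition}

This is a special case of the singular domination of~\cite{CLYZ}.
By~\cite{GY}, for a generic vector field far from homoclinic tangencies, a
non-trivial chain-recurrence class containing a singularity is singularly
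dominated for $X$ or for $-X$. Moreover, it is singular hyperbolic as soon as
its \emph{tangent} flow is dominated. As observed in~\cite{CY1}, it remains to
pass from one domination to the other, and it is enough to do so for a dense
set of smooth vector fields.

\begin{theoremalph}\label{t.A}
Let $X$ be a $C^2$ vector field whose periodic orbits are hyperbolic. If a
chain-recurrence class contains a singularity and is singularly dominated,
then the tangent flow has a dominated splitting over it.
\end{theoremalph}

\subsection{Summability near the singularities}

To prove Theorem~\ref{t.A} one shows that $\psi^*$ uniformly contracts $\cE$.
For this, \cite{CY2} extends the whole Ma\~n\'e--Pujals--Sambarino theory to
an abstract class of fibered flows. That requires plaque families, a
classification of the intervals whose backward iterates stay short, a
topological contraction theorem (see also~\cite{CY3}) and Markovian boxes. We
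replace all of it by the next estimate.

\begin{theoremalph}[Summability]\label{t.B}
Let $\Lambda$ be a singularly dominated set of a $C^2$ vector field. Each
singularity $\sigma\in\Lambda$ has a neighborhood $V$ such that
$$\sup_{x\in (V\cap\Lambda)\setminus\{\sigma\}}\;
\int_0^{+\infty}\|\psi^*_t|\cE(x)\|\,dt<+\infty .$$
\end{theoremalph}

Thus a single passage close to a singularity controls the entire future of an
orbit. The other orbits accumulate on non-singular sets, to which~\cite{ARH}
applies.

Here is the idea. Near $\sigma$, the set $\Lambda$ is very thin in the strong
stable direction. So, next to a point $x\in\Lambda$ close to $\sigma$, there
is a transverse rectangle $Q$ of fixed rescaled size whose backward orbits
follow $W^{ss}(\sigma)$ and move away from $\Lambda$ after a long time. Two
facts follow.
\begin{itemize}
\item[--] As long as they stay close to $\Lambda$, the forward images of $Q$
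overlap with bounded multiplicity.
\item[--] These images consist of points whose escape time is large but
finite, and such points fill a set of \emph{small} volume.
\end{itemize}
Bounded distortion converts this volume into a sum of derivatives along
$\cE$, and a bound on the sum gives bounded distortion for one more iterate.
Because the volume is small, the induction closes.

Adding up the areas of rectangles at hyperbolic times is the form given
in~\cite{PS} to the argument of Denjoy and Schwartz~\cite{Sc}. The closest
precedent is~\cite[Section~4.7]{CY2}, where wandering rectangles are placed
beside the unstable manifold of a periodic orbit, after topological stability
has been established. The remark that only the hyperbolic times far from the
singularities need to be counted also comes from~\cite{CY2}, which adapts it
from~\cite{CP}. What is new here is to obtain the rectangle from the
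singularity, and to use the smallness of the volume in place of topological
stability.

\subsection*{Structure of the paper}
Section~\ref{s.local} collects, with proofs, some known facts on singularly
dominated sets. Section~\ref{s.sum} contains the new argument and proves
Theorem~\ref{t.B}. We deduce Theorem~\ref{t.A} in Section~\ref{s.tangent} and
the Main Theorem in Section~\ref{s.generic}.

\section{Singularly dominated sets}\label{s.local}

\noindent{\bf Standing assumptions.}
In this section $\Lambda$ is a singularly dominated set of $X\in\cX^1(M)$.
Its singularities are hyperbolic, hence finite in number. At each of them we
fix a smooth chart with coordinates $p=(u,v)\in\RR\times\RR^2$, in which
$\sigma=0$ and
$$A:=DX(\sigma)=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3).$$
We write $E^{ss}=\{v=0\}$ and $E^{cu}=\{u=0\}$. Since $\psi$ is the action of
$D\varphi$ on $TM/\RR X$, none of our theorems depends on the Riemannian
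metric. We choose one that is Euclidean in these charts. For $Y$ close to $X$,
the flow of $Y$ is $\varphi^Y$ and the continuation of $\sigma$ is $\sigma_Y$.

We use freely the basic properties of dominated splittings for continuous
linear flows over a compact space~\cite[Appendix~B]{BDV}. Such a splitting is
continuous, is determined by the dimensions of its bundles, extends to the
closure, and persists on nearby invariant sets of nearby flows.

\subsection{Escape along the strong stable direction}

The following cone argument goes back to~\cite{LGW}.

\begin{Lemma}\label{l.escape}
For each singularity $\sigma\in\Lambda$ there are $\kappa>0$ and a compact
subset $\Sigma$ of the chart, disjoint from $\Lambda$, with the following
property. For any $\theta>0$ there is $c>0$ such that, if $Y$ is close enough
to $X$ and if $p=(u,v)\neq0$ is small enough and satisfies $|u|\ge\theta|p|$,
then the backward $Y$-orbit of $\sigma_Y+p$ reaches $\sigma_Y+\Sigma$. Until
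it does, it stays in the chart and
$$|\varphi^Y_{-t}(\sigma_Y+p)-\sigma_Y|\ge c\,e^{\kappa t}|p| .$$
\end{Lemma}

\begin{proof}
Let $\eta=(\lambda_2-\lambda_1)/5$ and
$\kappa=|\lambda_1|-2\eta=|\lambda_2|+3\eta$. For $\rho>0$ put
$$\Gamma=\{|v|\le|u|\le\rho\},\qquad \Sigma=\{|v|\le|u|=\rho\}.$$
If $\rho$ is small and $Y$ is close to $X$, then
$|Y(\sigma_Y+p)-Ap|\le2\eta|u|$ for $p\in\Gamma$. In coordinates centered at
$\sigma_Y$, the orbits of $-Y$ in $\Gamma\setminus\{0\}$ therefore satisfy
$$\tfrac{d}{dt}|u|\ge\kappa|u|,\qquad\text{and}\qquad
\tfrac{d}{dt}|v|\le(\kappa-\eta)|u|\ \text{ when }|v|=|u| .$$
So they stay in $\Gamma$ until they reach $\Sigma$, and $|u|$ grows at least
at the exponential rate $\kappa$. This remains true if $\rho$ is reduced.

Suppose that points of $(\Lambda\cap\Gamma)\setminus\{\sigma\}$ accumulate on
$\sigma$. The points at which their backward $X$-orbits reach $\Sigma$
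accumulate on some $q\in\Lambda\cap\Sigma$ whose forward orbit stays in
$\Gamma$. This orbit tends to $\sigma$ at a rate at least
$\kappa>|\lambda_2|$, so $q\in W^{ss}(\sigma)$, a contradiction. Hence,
reducing $\rho$, we have $\Lambda\cap\Sigma=\emptyset$.

Given $\theta$, choose $t_0>0$ such that $e^{-t_0A}$ maps
$\{|u|\ge\theta|p|\}$ into $\{|v|\le|u|/2\}$. As $(Y,p)\to(X,0)$ we have,
uniformly in $t\in[0,t_0]$,
$$\varphi^Y_{-t}(\sigma_Y+p)=\sigma_Y+e^{-tA}p+o(|p|).$$
The backward orbit of $\sigma_Y+p$ is thus in $\sigma_Y+\Gamma$ at time $t_0$,
and the lemma follows.
\end{proof}

\subsection{The extended linear Poincar\'e flow}

Following~\cite{LGW}, let $D\varphi$ act on the compact space $PTM$ of tangent
lines. Over a line $\ell$, define
$\psi_t\colon\ell^\perp\to(D\varphi_t\ell)^\perp$ by orthogonal projection of
$D\varphi_t$, and set $\psi_t^*=\psi_t/\|D\varphi_t|\ell\|$. These linear
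flows are continuous and depend continuously on $X\in\cX^1(M)$. We recover the
previous ones by identifying a regular point $x$ with the line $\RR X(x)$.

Let $\widehat\Lambda\subset PTM$ be the invariant set formed by
$\Lambda\setminus\Sing(X)$ and by all the lines contained in the planes
$E^{cu}$ at the singularities of $\Lambda$.

\begin{Lemma}\label{l.limit}
Let $Y_k\to X$, and let $x_k$ be a regular point of $Y_k$ whose $Y_k$-orbit
stays in the $1/k$-neighborhood of $\Lambda$. Then every limit of the lines
$\RR Y_k(x_k)$ belongs to $\widehat\Lambda$. In particular $\widehat\Lambda$
is compact.
\end{Lemma}

\begin{proof}
We may assume that $x_k$ converges to a point of $\Lambda$. Only the case of a
singularity $\sigma$ needs an argument. Write
$x_k-\sigma_{Y_k}=p_k=(u_k,v_k)$. For large $k$ the orbit of $x_k$ avoids
$\sigma_{Y_k}+\Sigma$, so Lemma~\ref{l.escape} gives $u_k=o(|p_k|)$. Now
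$Y_k(x_k)=Ap_k+o(|p_k|)$, and $A$ is invertible and preserves $E^{cu}$. Hence
every limit line lies in $E^{cu}$. Compactness follows by taking $Y_k=X$.
\end{proof}

Over a line $\ell\subset E^{cu}$, set $\cE=E^{ss}$ and
$\cF=E^{cu}\cap\ell^\perp$. These bundles are invariant and, for $t\ge0$,
\begin{equation}\label{e.singular}
\|\psi_t|\cE\|=e^{\lambda_1t},\qquad
\|\psi_t|\cF\|=\frac{e^{(\lambda_2+\lambda_3)t}}{\|D\varphi_t|\ell\|}
\ge e^{\lambda_2t},\qquad
\|\psi^*_t|\cE\|\le e^{(\lambda_1-\lambda_2)t}.
\end{equation}
So this splitting is dominated. The splitting over $\Lambda\setminus\Sing(X)$
extends to the closure of this set in $PTM$, and the two agree where both are
defined. We obtain a continuous dominated splitting $\cE\oplus\cF$ over
$\widehat\Lambda$. Together with the proof of Lemma~\ref{l.limit}, this shows
that when a regular point $x\in\Lambda$ tends to $\sigma$,
\begin{equation}\label{e.thin}
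u(x)=o(|x|),\qquad \angle(\cE(x),E^{ss})\to0,\qquad \angle(\cF(x),E^{cu})\to0 .
\end{equation}

We also get the robustness of singular domination, known
from~\cite{CY2,CLYZ}.

\begin{Proposition}\label{p.robust}
There is a neighborhood $U$ of $\Lambda$ such that, for $Y$ close to $X$,
every compact $Y$-invariant set $\Lambda'\subset U$ is singularly dominated.
\end{Proposition}

\begin{proof}
By Lemma~\ref{l.limit}, the lines $\RR Y(x)$ with
$x\in\Lambda'\setminus\Sing(Y)$ lie in an arbitrarily small neighborhood of
$\widehat\Lambda$. The domination thus persists over them. The singularities
in $\Lambda'$ are continuations $\sigma_Y$, and their eigenvalues satisfy the
required inequalities. Lemma~\ref{l.escape} with $\theta=1/2$ shows that both
branches of $W^{ss}(\sigma_Y)$ meet $\sigma_Y+\Sigma$. This set is disjoint
from $U$ if $U$ is small and $Y$ is close to $X$. Hence
$W^{ss}(\sigma_Y)\cap\Lambda'=\{\sigma_Y\}$.
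\end{proof}

\subsection{Rescaled Poincar\'e maps}

For a regular point $x$ and $w\in T_xM$, let $\iota_x(w)=\exp_x(|X(x)|\,w)$.
In these charts the flow satisfies uniform estimates, as in~\cite{Li,GY,CY2}.

\begin{Lemma}\label{l.poincare}
Assume that $X$ is $C^2$ and fix $T\ge2$. There are $\beta,C_0>0$ such that,
for each regular point $x$, the disc $B_x=\{w\in\cN_x,\ |w|\le\beta\}$ has the
following properties.
\begin{enumerate}
\item The map $\iota_x$ embeds $B_x$, and two visits of an orbit to
$\iota_x(B_x)$ are separated by a time at least $\beta$. The Jacobian of
$(w,t)\mapsto\varphi_t(\iota_x(w))$ on $B_x\times[0,1]$ is at least
$|X(x)|^3/C_0$.
\item With $y=\varphi_T(x)$, there are $C^2$ maps $P_x\colon B_x\to\cN_y$ and
$\tau_x\colon B_x\to[T-1,T+1]$ such that
$\varphi_{\tau_x(w)}(\iota_x(w))=\iota_y(P_x(w))$ and
$$P_x(0)=0,\qquad DP_x(0)=\psi^*_T,\qquad\|D^2P_x\|\le C_0 .$$
\end{enumerate}
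\end{Lemma}

\begin{proof}
Put $s=|X(x)|$. The vector field $\iota_x^*X(w)=s^{-1}(\exp_x^*X)(sw)$ is
defined on a ball of uniform radius and has norm $1$ at the origin. Its first
two derivatives are uniformly bounded, because $s$ is bounded. Hence the map
$$\Phi_x(w,t)=\iota_x^{-1}\circ\varphi_t\circ\iota_x(w),
\qquad (w,t)\in\cN_x\times\RR,$$
is uniformly $C^2$-bounded on a uniform neighborhood of $0$, and $D\Phi_x(0)$
is an isometry. By the inverse function theorem, $\Phi_x$ is a diffeomorphism
on a smaller uniform neighborhood, and its inverse $(\pi_x,t_x)$ is uniformly
$C^2$-bounded. This gives the first item, since $\det D\varphi_t$ is bounded
away from $0$ for $t\in[0,1]$.

Put $s'=|X(y)|=|D\varphi_T.X(x)|$. The ratio $s/s'$ is bounded. Therefore
$$G_x(w):=\iota_y^{-1}\circ\varphi_T\circ\iota_x(w)
=\frac1{s'}\,(\exp_y^{-1}\circ\varphi_T\circ\exp_x)(sw)$$
fixes $0$ and is uniformly $C^2$-bounded on a uniform ball. The maps
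$P_x=\pi_y\circ G_x$ and $\tau_x=T-t_y\circ G_x$ satisfy the second item.
\end{proof}

\section{Summability}\label{s.sum}

In this section we prove Theorem~\ref{t.B}.

\subsection{Rectangles for sequences of plane maps}

We begin with an elementary distortion estimate. On $\RR^2$ we use the norm
$|(\xi,\zeta)|=\max(|\xi|,|\zeta|)$. Let $K>0$ and consider $C^1$ maps
$f_i\colon\RR^2\to\RR^2$, $i\ge0$, fixing $0$, and matrices
$L_i=\operatorname{diag}(a_i,b_i)$ such that
\begin{equation}\label{e.plane}
0<4a_i\le b_i,\qquad
\|Df_i(z)-L_i\|\le a_i\min\big(K|z|,\tfrac12\big)\quad\text{for all }z\in\RR^2 .
\end{equation}
Each $f_i$ is a diffeomorphism, since $L_i^{-1}f_i-\operatorname{Id}$ is
$\frac12$-Lipschitz. An \emph{orbit} is a sequence with $z_{i+1}=f_i(z_i)$.
Set $d_0=1$ and $d_i=a_0\cdots a_{i-1}$.

We call $m\ge0$ a \emph{record} if $2^id_i\le2^md_m$ for all $0\le i\le m$.
Records will play the role of hyperbolic times. If $m$ is the last record in
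$[0,i]$, then $d_i\le2^{m-i}d_m$. Consequently, for every $n$,
\begin{equation}\label{e.records}
\sum_{i=0}^n d_i\;\le\;2+2\sum_{\substack{1\le m\le n\\ m\text{ record}}}d_m .
\end{equation}

\begin{Lemma}\label{l.rectangle}
Let $S\ge1$, $0<\varepsilon\le1/(2K)$ and
$$\delta=\frac{\varepsilon}{2S+3},\qquad Q=[\delta/2,\delta]\times[-\delta,\delta].$$
Let $R_m$ be the compact set of the endpoints $z_m$ of the orbits
$z_0,\dots,z_m$ such that $z_0\in Q$ and $|z_i|\le\varepsilon$ for all $i$. If
$m$ is a record and $\sum_{i=0}^m d_i\le S$, then
$$\Area(R_m)\ge\delta^2d_m/2 .$$
\end{Lemma}

\begin{proof}
A vector $(\xi,\zeta)$ is called \emph{vertical} if $|\xi|\le|\zeta|$. Let
$(w,w')$ be either a pair $(z,f_i(z))$ or a pair $(w,Df_i(z).w)$. In both cases
$|w'-L_iw|\le a_i\min(K|z|,\frac12)\,|w|$. This implies:
\begin{itemize}
\item[(V)] if $w$ is vertical, then $w'$ is vertical and $|w'|\ge3a_i|w|$;
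\item[(H)] if $w$ is not vertical, then the ratio of the first coordinate of
$w'$ to that of $w$ lies between $a_i(1-K|z|)$ and $a_i(1+K|z|)$.
\end{itemize}

Fix $\zeta\in[-\delta,\delta]$. The preimage of the line $\RR\times\{\zeta\}$
by $f_{m-1}\circ\dots\circ f_0$ is a properly embedded curve $\gamma$. By (V),
neither $\gamma$ nor any of its first $m$ iterates has a vertical tangent. In
particular $\gamma$ is a graph over the whole first axis. For
$\xi\in[\delta/2,\delta]$, let $z_0$ be the point of $\gamma$ with first
coordinate $\xi$, and let $z_0,\dots,z_m$ be its orbit.

If $z_i$ is vertical, then so are $z_{i+1},\dots,z_m$. Since $m$ is a record,
(V) gives
$$\delta\ge|\zeta|=|z_m|\ge3^{m-i}\,\frac{d_m}{d_i}\,|z_i|\ge(3/2)^{m-i}|z_i| .$$
If $z_i$ is not vertical, then neither are $z_0,\dots,z_{i-1}$. Since
$2KS\delta\le1/2$, (H) gives by induction
$$|z_i|\le\delta\,d_i\exp\Big(K\sum_{j<i}|z_j|\Big)\le2\delta\,d_i .$$
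In either case $|z_0|\le\delta$, so $z_0\in Q$. Adding the two estimates, we
get
$$\sum_{i=0}^m|z_i|\le(2S+3)\delta=\varepsilon,$$
and so $z_m\in R_m$.

Now apply (H) to the tangent vector of $\gamma$ at $z_0$ and to its iterates.
The derivative with respect to $\xi$ of the first coordinate of $z_m$ is at
least
$$d_m\prod_{i<m}(1-K|z_i|)\ge d_m(1-K\varepsilon)\ge d_m/2 .$$
Thus $R_m$ contains a segment of $\RR\times\{\zeta\}$ of length at least
$\delta d_m/4$. We conclude by integrating over $\zeta\in[-\delta,\delta]$.
\end{proof}

\subsection{Choice of constants}\label{ss.constants}

\noindent{\bf Standing assumptions.}
For the rest of Section~\ref{s.sum}, $X$ is $C^2$, the set $\Lambda$ is
singularly dominated, $\sigma\in\Lambda$ is a singularity and $\Sigma$ is given
by Lemma~\ref{l.escape}. We consider a regular point $x\in\Lambda$. None of
the constants below depends on $x$.

\paragraph{The time $T$.}
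Using~\eqref{e.singular}, choose $T\ge2$ such that
$4\|\psi^*_T|\cE\|\le\|\psi^*_T|\cF\|$ on $\widehat\Lambda$, and such that
$\|\psi^*_T|\cE\|<1/2$ above all the singularities of $\Lambda$. The subset of
$\widehat\Lambda$ where $\|\psi^*_T|\cE\|\ge1/2$ is then compact and consists
of regular points. Hence $|X\circ\varphi_T|$ is bounded from below on it by
some $\nu>0$.

\paragraph{The coordinates.}
Let $x_i=\varphi_{iT}(x)$. We identify $\cN_{x_i}$ with $\RR^2$ by means of
unit vectors $e_i\in\cE(x_i)$ and $e'_i\in\cF(x_i)$, whose orientations are
carried along by $\psi$. The angle between $\cE$ and $\cF$ is bounded from
below, so these identifications and their inverses are uniformly bounded. The
map $P_{x_i}$ of Lemma~\ref{l.poincare} has derivative
$L_i=\operatorname{diag}(a_i,b_i)$ at $0$. We have $4a_i\le b_i$, the $a_i$ lie
in a fixed interval $[a_-,a_+]\subset(0,+\infty)$, and
$$d_i=a_0\cdots a_{i-1}=\|\psi^*_{iT}|\cE(x)\| .$$
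A record $m\ge1$ satisfies $a_{m-1}\ge1/2$. Therefore
\begin{equation}\label{e.far}
|X(x_m)|\ge\nu\quad\text{for every record }m\ge1 .
\end{equation}

\paragraph{The constants $K$ and $\varepsilon$.}
Fix a smooth function $\chi$ equal to $1$ on $\{|z|\le1\}$ and to $0$ on
$\{|z|\ge2\}$. For $\varepsilon$ so small that
$\{|z|\le2\varepsilon\}\subset B_{x_i}$, define on $\RR^2$
$$f_i(z)=L_iz+\chi(z/\varepsilon)\,\big(P_{x_i}(z)-L_iz\big).$$
The bound on $D^2P_{x_i}$ gives $\|Df_i(z)-L_i\|\le Ka_i|z|$, where $K$ is
independent of $x$, $i$ and $\varepsilon$. The left-hand side vanishes for
$|z|\ge2\varepsilon$. So~\eqref{e.plane} holds when $\varepsilon\le1/(4K)$.
Since $\Sigma$ is at a positive distance from $\Lambda$, we can fix such an
$\varepsilon$ for which moreover
\begin{equation}\label{e.tube}
\varphi_t(\iota_{x_i}(z))\notin\Sigma
\quad\text{for all } i\ge0,\ |z|\le\varepsilon,\ t\in[0,T+1].
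\end{equation}
Note that $f_i=P_{x_i}$ on $\{|z|\le\varepsilon\}$.

\paragraph{The rectangle $Q$.}
We set $S=4+4a_+$ and define $\delta$, $Q$ and $R_m$ as in
Lemma~\ref{l.rectangle}.

\subsection{Escape times}

The \emph{escape time} of a point $p\in M$ is
$$h(p)=\inf\{t\ge0,\ \varphi_{-t}(p)\in\Sigma\}\in[0,+\infty].$$
This function is lower semi-continuous. The Borel sets
$\Omega_s=\{s\le h<+\infty\}$ decrease with $s$ and have empty intersection.
Since $M$ has finite volume,
\begin{equation}\label{e.volume}
\Vol(\Omega_s)\longrightarrow0\quad\text{as }s\to+\infty .
\end{equation}

\begin{Lemma}\label{l.Q}
There is $N\ge1$ such that, for any $s>0$, the singularity $\sigma$ has a
neighborhood $V_s$ with the following property. If $x\in V_s\cap\Lambda$ is
regular, then $\iota_x(Q)\subset\Omega_s$. Moreover, for each
$p\in\iota_x(Q)$, at most $N$ times $t\in[0,h(p)]$ satisfy
$\varphi_{-t}(p)\in\iota_x(Q)$.
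\end{Lemma}

\begin{proof}
In the chart at $\sigma$, a point of $\iota_x(Q)$ is
$p=x+|X(x)|(\xi e_0+\zeta e'_0)$ with $(\xi,\zeta)\in Q$. As $x\to\sigma$, the
ratio $|X(x)|/|x|$ stays between two positive constants, and~\eqref{e.thin}
gives $|u(p)|=|X(x)|(\xi+o(1))$, uniformly on $Q$. Since $\xi\ge\delta/2$,
there is $\theta>0$ such that, for all $x$ close to $\sigma$ and all
$p\in\iota_x(Q)$,
$$\theta|x|\le|u(p)|\le|p|\le|x|/\theta .$$
Apply Lemma~\ref{l.escape} with $Y=X$ and with $\theta^2$ in place of $\theta$.
It shows that $h(p)$ is finite and that
$|\varphi_{-t}(p)|\ge c\,\theta e^{\kappa t}|x|$ for $t\in[0,h(p)]$.

A visit to $\iota_x(Q)$ at such a time requires $c\,\theta^2e^{\kappa t}\le1$.
Visits are at least $\beta$ apart by Lemma~\ref{l.poincare}, so their number is
bounded by a constant $N$. Finally $h(p)\to+\infty$ as $p\to\sigma$, because
$\sigma$ is a fixed point outside $\Sigma$.
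\end{proof}

\begin{Lemma}\label{l.sum}
There is $C_1>0$ such that, for any $s>0$, any regular point
$x\in V_s\cap\Lambda$ and any $n\ge1$,
$$\sum_{i=0}^nd_i\le S\quad\Longrightarrow\quad
\sum_{\substack{1\le m\le n\\ m\text{ record}}}d_m\le C_1\Vol(\Omega_s).$$
\end{Lemma}

\begin{proof}
Let $W$ be the set of triples $(m,w,t)$, where $m\in[1,n]$ is a record,
$w\in R_m$ and $t\in[0,1)$. Define $\Theta\colon W\to M$ by
$$\Theta(m,w,t)=\varphi_t(\iota_{x_m}(w)).$$
We claim that $\Theta$ takes its values in $\Omega_s$ and is at most $N$-to-one.

Given $(m,w,t)\in W$, let $z_0,\dots,z_m=w$ be the orbit that ends at $w$, and
set
$$p=\iota_x(z_0)\in\iota_x(Q),\qquad r=t+\sum_{i<m}\tau_{x_i}(z_i).$$
The pair $(p,r)$ determines $(m,w,t)$, because each $\tau_{x_i}$ is at least
$1$ while $t<1$. We have $|z_i|\le\varepsilon$, so $z_{i+1}=P_{x_i}(z_i)$.
Hence the point $q=\Theta(m,w,t)$ is equal to $\varphi_r(p)$.
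By~\eqref{e.tube}, the arc $\varphi_{[0,r]}(p)$ avoids $\Sigma$. Therefore
\begin{equation}\label{e.age}
h(q)=r+h(p),
\end{equation}
and $q\in\Omega_s$ by Lemma~\ref{l.Q}.

Consider $k$ distinct preimages of a point $q$ and their pairs $(p_j,r_j)$.
Since $p_j=\varphi_{-r_j}(q)$, the times $r_j$ are distinct, say
$r_1<\dots<r_k$. Then $\varphi_{-(r_j-r_1)}(p_1)=p_j\in\iota_x(Q)$,
and~\eqref{e.age} gives $r_j-r_1=h(p_1)-h(p_j)\le h(p_1)$. So $k\le N$ by
Lemma~\ref{l.Q}, which proves the claim.

By~\eqref{e.far} and Lemma~\ref{l.poincare}, the Jacobian of
$(w,t)\mapsto\Theta(m,w,t)$ is bounded from below by a uniform constant $J>0$.
Lemma~\ref{l.rectangle} applies to each record $m\le n$. With the area formula
we obtain
$$\frac{J\delta^2}{2}\sum_m d_m\;\le\;J\sum_m\Area(R_m)\;\le\;N\Vol(\Omega_s),$$
where the sums run over the records in $[1,n]$. We take $C_1=2N/(J\delta^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.B}}

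By~\eqref{e.volume} we can choose $s$ such that $C_1\Vol(\Omega_s)\le1$. Let
$x\in V_s\cap\Lambda$ be regular. We prove by induction on $n$ that
$$\sum_{i=0}^nd_i\le4 .$$
This holds for $n=0$. If it holds for $n-1$, then
$d_n\le a_+d_{n-1}\le4a_+$, so $\sum_{i=0}^nd_i\le S$. By Lemma~\ref{l.sum},
the sum of the $d_m$ over the records in $[1,n]$ is at most $1$.
Then~\eqref{e.records} gives the bound for $n$.

Thus $\sum_{i\ge0}\|\psi^*_{iT}|\cE(x)\|\le4$. Since $\|\psi^*_t\|$ is
uniformly bounded for $t\in[0,T]$, the theorem follows. \qed

\section{Domination of the tangent flow}\label{s.tangent}

\subsection{Reduction to the non-singular subsets}

\begin{Proposition}\label{p.reduction}
Let $\Lambda$ be a singularly dominated set of a $C^2$ vector field. Assume
that $\psi$ uniformly contracts $\cE$ over each compact invariant subset of
$\Lambda\setminus\Sing(X)$. Then the tangent flow has a dominated splitting
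over $\Lambda$.
\end{Proposition}

\begin{proof}
We first show that $\psi^*$ uniformly contracts $\cE$ over $\widehat\Lambda$.
By compactness, it suffices to find at each point a time $t>0$ such that
$\|\psi^*_t|\cE\|<1$. There are three cases.
\begin{itemize}
\item[--] Above a singularity, this follows from~\eqref{e.singular}.
\item[--] If $x$ is regular and $\omega(x)$ contains a singularity, then
Theorem~\ref{t.B} applies to a forward iterate of $x$. So
$t\mapsto\|\psi^*_t|\cE(x)\|$ is integrable on $[0,+\infty)$.
\item[--] If $\omega(x)$ contains no singularity, then $\psi$ and $\psi^*$
differ by a bounded factor over $\omega(x)$. So for some $t_1>0$ we have
$\|\psi^*_{t_1}|\cE\|<1/2$ on a neighborhood of $\omega(x)$ in $\Lambda$, and
$\|\psi^*_t|\cE(x)\|\to0$.
\end{itemize}

The rest of the proof is a standard linear argument (compare~\cite{GY}). Over
$\ell\in\widehat\Lambda$, consider the plane $F=\ell\oplus\cF$. This bundle is
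invariant by $D\varphi$, and the flow induced on the quotient $TM/F$ is
isomorphic to $\psi|\cE$. Choose $T$ such that, at every point,
$a:=\|\psi_T|\cE\|$ is at most half of each of $\|D\varphi_T|\ell\|$ and
$\|\psi_T|\cF\|$. In orthonormal bases adapted to $\ell\oplus\cF$, the matrix
of $a\,(D\varphi_T|F)^{-1}$ is triangular and bounded, and its diagonal entries
have modulus at most $1/2$. Multiplying $n$ such matrices gives
$$\|\psi_{nT}|\cE\|\cdot\|(D\varphi_{nT}|F)^{-1}\|=O(n2^{-n}).$$

Regard the continuous line fields transverse to $F$ as graphs of linear maps
$\cE\to F$. For large $n$, the action of $D\varphi_{-nT}$ on them is a
contraction. Its fixed point $E$ is unique, hence invariant by the whole flow.
The estimate above shows that $E\oplus F$ is dominated.

We restrict this splitting to $\Lambda\setminus\Sing(X)$ and extend it to the
closure in $M$. Any remaining point is a singularity isolated in $\Lambda$,
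where we take $E^{ss}\oplus E^{cu}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.A}}

The non-singular subsets are described by the flow version of the theorem of
Pujals and Sambarino.

\begin{Theorem}[Arroyo--Rodriguez Hertz~\cite{ARH}]\label{t.ARH}
Let $\Lambda'$ be a compact invariant set without singularities of a $C^2$
vector field on $M$. Assume that the linear Poincar\'e flow has a dominated
splitting over $\Lambda'$ and that all the periodic orbits in $\Lambda'$ are
hyperbolic saddles. Then $\Lambda'$ is the union of a hyperbolic set and of
finitely many normally hyperbolic invariant tori carrying irrational flows.
\end{Theorem}

Let $\Lambda$ be a class as in Theorem~\ref{t.A}. A periodic sink, a periodic
source and a normally hyperbolic irrational torus are transitive attractors or
repellers. Each is thus a chain-recurrence class by itself. Since $\Lambda$
contains a singularity, it contains none of them.

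By Theorem~\ref{t.ARH}, every compact invariant set
$\Lambda'\subset\Lambda\setminus\Sing(X)$ is hyperbolic. As it contains no sink
and no source, its stable and unstable bundles are one-dimensional. Their
projections to $\cN$ form a dominated splitting for $\psi$, which is
$\cE\oplus\cF$ by uniqueness. So $\cE$ is uniformly contracted over
$\Lambda'$, and Proposition~\ref{p.reduction} applies. \qed

\section{$C^1$-generic vector fields}\label{s.generic}

\subsection{Known generic properties}

We refer to~\cite{Co} for chain-recurrence. A class is \emph{non-trivial} if it
is neither a singularity nor a periodic orbit. Classes are upper
semi-continuous: given a neighborhood $U$ of a class $C$ of $X$, if $Y$ is
close enough to $X$, then any class of $Y$ that has a point close enough to $C$
is contained in $U$.

\begin{Theorem}[Gan--Yang~\cite{GY}, Bonatti--Gan--Yang~\cite{BGY}]
\label{t.generic}
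There is a residual set $\cG_0\subset\cX^1(M)$ of vector fields, whose
singularities and periodic orbits are hyperbolic, with the following property.
Let $X\in\cG_0$ lie outside the closure of the set of vector fields with a
homoclinic tangency, and let $C$ be a non-trivial chain-recurrence class of $X$.
\begin{enumerate}
\item If $C$ contains no singularity, it is hyperbolic.
\item If $C$ contains a singularity, it is singularly dominated for $X$ or for
$-X$.
\item If $C$ contains a singularity and the tangent flow has a dominated
splitting over $C$, then $C$ is a singular hyperbolic attractor or repeller.
\end{enumerate}
\end{Theorem}

The domination of the linear Poincar\'e flow over $C\setminus\Sing(X)$ is
proved in~\cite{GY}. Item~1 then follows from~\cite[Lemma~3.1]{BGY}, which rests
on~\cite{ARH}. The properties of the singularities in item~2 are proved
in~\cite[Section~4]{GY}; see also~\cite[Theorem~C]{GYZ}. Item~3
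is~\cite[Theorem~C]{GY}. These results of~\cite{GY} are summarized
in~\cite[Section~3]{CY1}.

\subsection{Proof of the Main Theorem}

Fix a countable basis of open sets of $M$. For $B$ in this basis, let $\cO_B$
be the set of $Y\in\cX^1(M)$ such that:
\begin{itemize}
\item[--] $Y$ has exactly one singularity in $\overline B$, which is hyperbolic
and belongs to $B$,
\item[--] the tangent flow of $Y$ has a dominated splitting over the
chain-recurrence class of this singularity.
\end{itemize}
The set $\cO_B$ is invariant under $Y\mapsto-Y$. It is open, by the
semi-continuity of the classes and the persistence of dominated splittings. So
its boundary is nowhere dense, and
$$\cG=\cG_0\setminus\bigcup_B\partial\cO_B$$
is residual. It suffices to prove that any $X\in\cG$ which is not a limit of
vector fields with a homoclinic tangency is singular hyperbolic.

Let $C$ be a chain-recurrence class of such an $X$. If it is trivial or has no
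singularity, it is hyperbolic by Theorem~\ref{t.generic}. Otherwise, choose a
singularity $\sigma\in C$ and a set $B\ni\sigma$ of the basis whose closure
contains no other singularity. Reversing time if necessary, we may assume that
$C$ is singularly dominated.

By semi-continuity and Proposition~\ref{p.robust}, the class of $\sigma_Y$ is
singularly dominated for every $Y$ close to $X$. By the Kupka--Smale
theorem~\cite{K,Sm}, $X$ is a $C^1$-limit of $C^2$ vector fields whose periodic
orbits are hyperbolic. By Theorem~\ref{t.A}, those which are close to $X$
belong to $\cO_B$. Hence $X\in\overline{\cO_B}$. Since $X\notin\partial\cO_B$,
we get $X\in\cO_B$. Item~3 of Theorem~\ref{t.generic} now shows that $C$ is a
singular hyperbolic attractor or repeller.

Finally, each class of $X$ is the maximal invariant set in one of its
neighborhoods. This holds by definition for attractors and repellers, and by
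the shadowing lemma for hyperbolic classes. By semi-continuity each class is
then open in the chain-recurrent set, which is compact. So there are finitely
many classes, and $X$ is singular hyperbolic. \qed

\end{document}
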